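\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\Qb{\overline{\mathbb Q}}
\def\cA{{\mathscr A}}
\def\cH{{\mathscr H}}
\def\cN{{\mathscr N}}
\def\cP{{\mathscr P}}
\def\cR{{\mathscr R}}
\def\Li{\mathrm{Li}}
\def\MT{\mathrm{MTM}}
\def\DM{\mathrm{DM}}
\def\dR{\mathrm{dR}}
\def\bp{{\mathbf p}}
\def\e{\epsilon}
\def\l{\lambda}
\def\lra{\longrightarrow}

\begin{document}
\title[Hypergeometric values and mixed Tate motives]
{Special values of hypergeometric functions and mixed Tate motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

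\begin{abstract}
Asakura, Otsubo and Terasoma found a condition on rational parameters under which a value ${}_3F_2(1)$, multiplied by a beta value, is a linear form in logarithms of algebraic numbers. We extend their theorem to all weights. Under the same condition and with the same beta factor, a class of values ${}_{k+2}F_{k+1}(1)$, and all their derivatives of order $m$ in the parameters, are periods of mixed Tate motives of weight at most $k+m$. In weight two this is a dilogarithm formula. Assuming the period conjecture, we also prove their conjecture that the condition is necessary, and its analogue in every weight.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gauss, the digamma function $\psi$ has the property that $\psi(q)-\psi(1)$ is a $\Qb$-linear combination of logarithms of algebraic numbers when $0<q<1$ is rational. This is the first of a sequence of formulas, one in each weight: for $k\ge2$ and $0<r\le N$,
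\begin{equation}\label{hurwitz}
\sum_{n=0}^\infty\frac1{(n+r/N)^k}=N^{k-1}\sum_{\zeta\in\mu_N}\zeta^{-r}\,\Li_k(\zeta).
\end{equation}
We are concerned with the hypergeometric analogue
\begin{equation}\label{phi}
\begin{split}
\Phi_k(a,b,q)&=\sum_{n=0}^\infty\frac{\Gamma(a+n)\Gamma(b+n)}{\Gamma(a+b+n)\,n!}\cdot\frac1{(n+q)^k}\\
&=\frac{B(a,b)}{q^k}\cdot{}_{k+2}F_{k+1}\left({a,b,q,\dots,q\atop a+b,q+1,\dots,q+1};1\right),
\end{split}
\end{equation}
where $a,b,q$ are rational numbers and not integers.

Asakura, Otsubo and Terasoma \cite{AOT} proved that $\Phi_1(a,b,q)\in\Qb+\Qb\log\Qb^\times$ if $(a,b,q)$ defines a Hodge character of a Fermat surface. This is condition \eqref{H} below, and they conjectured that it is also necessary. By Aoki \cite{aoki}, such characters form four families and a finite exceptional set. Terasoma \cite{terasoma} made the logarithms explicit for the four families, Asakura and Yabu \cite{AY} computed examples with elliptic fibrations, and Asakura and Otsubo \cite{AO} gave a version with variable argument. All these results are in weight one.

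Our main result, Theorem \ref{main}, says that the same condition suffices in every weight. It shows that $\Phi_k(a,b,q)$ is a period of weight at most $k$ of a mixed Tate motive over $\Qb$. More generally, it covers the whole Taylor expansion of ${}_{k+2}F_{k+1}(1)$ in its $2k+3$ parameters, including the directions which leave the family \eqref{phi}. The theorem of \cite{AOT} is the constant term for $k=1$. For instance,
\[
\pi\cdot{}_4F_3\left({\frac16,\frac56,\frac14,\frac14\atop 1,\frac54,\frac54};1\right)
\quad\text{and}\quad
B\left(\tfrac5{12},\tfrac56\right)\cdot{}_4F_3\left({\frac5{12},\frac56,\frac1{12},\frac1{12}\atop \frac54,\frac{13}{12},\frac{13}{12}};1\right)
\]
are $\Qb$-linear combinations of $1$, logarithms, products of two logarithms, and dilogarithms of algebraic numbers. The second example comes from an exceptional character.

Taylor expansions of Euler integrals in the exponents are well understood around integers \cite{selberg}, \cite{brown}, and around certain rational points where they reduce to nested sums \cite{weinzierl}. We use the known principle that such expansions are governed by extensions of Kummer type \cite{BeDe}, \cite{BrDu}. In our case Fermat curves of arbitrarily large genus occur. As in \cite{AOT}, Lefschetz's theorem provides algebraic cycles. In higher weight we need an isomorphism of Chow motives, which we obtain from Kimura's theorem \cite{kimura}. A study of the weight of the Pochhammer cycle then gives the bound $k+m$, with no power of $\pi$ in the denominator.

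Our second result, Theorem \ref{converse}, is the converse: if \eqref{H} fails, then $\Phi_k(a,b,q)$ is transcendental over the field of all mixed Tate periods. For $k=1$ this contains the conjecture of \cite{AOT}. Unlike Theorem \ref{main}, \emph{this result is conditional}: it assumes a form of Grothendieck's period conjecture. What we prove without hypothesis is that no relation of motivic origin can exist (Proposition \ref{noninv}).

We state the results in Section \ref{main-sect}, prove them in Sections \ref{proof-sect} and \ref{converse-sect}, and list some remaining questions in Section \ref{problem-sect}.

\subsection*{Notations}
Varieties are defined over $\Qb\subset\C$. We write $\mu_N$ for the $N$th roots of unity, $\{x\}$ for the fractional part of $x$, $B(x,y)$ for the beta function, and $(x)_n=x(x+1)\cdots(x+n-1)$. The series
\[
{}_{k+2}F_{k+1}\left({\alpha_0,\dots,\alpha_{k+1}\atop\beta_0,\dots,\beta_k};1\right)
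=\sum_{n=0}^\infty\frac{(\alpha_0)_n\cdots(\alpha_{k+1})_n}{(\beta_0)_n\cdots(\beta_k)_n\,n!}
\]
converges when $\mathrm{Re}(\sum\beta_j-\sum\alpha_j)>0$. All branches of $\log$ and $\Li_n$ are allowed, so $2\pi i$ counts as a logarithm.

\section{Main Theorems}\label{main-sect}

Let $\MT$ be the category of mixed Tate motives over $\Qb$ with rational coefficients, that is, the union of these categories over all number fields \cite{levine}, \cite{DG}. The periods of an object $M$ are the numbers $\langle\gamma,\omega\rangle$ with $\gamma\in M_B^\vee$ and $\omega\in M_\dR$. The object $\Q(-1)$ has Hodge weight $2$ and period $2\pi i$. Let $\cP_n\subset\C$ be the $\Qb$-span of the periods of all iterated extensions of $\Q(0),\dots,\Q(-n)$. We call its elements \emph{mixed Tate periods of weight at most $n$}, and we put $\cP_{-1}=0$ and $\cP=\bigcup\cP_n$. Then
\[
\cP_0=\Qb,\qquad \cP_m\cP_n\subset\cP_{m+n},\qquad \cP_1=\Qb+\Qb\log\Qb^\times
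\]
(see Lemma \ref{low} for the last equality), and $\Li_n(\alpha)\in\cP_n$ for algebraic $\alpha$ \cite{DG}.

Call $(a,b,q)\in\Q^3$ \emph{admissible} if none of $a,b,q,q-a,q-b,q-a-b$ is an integer. For a common denominator $N$ and $s\in(\Z/N\Z)^\times$, put
\[
h(s)=\{sq\}+\{s(a-q)\}+\{s(b-q)\}+\{s(q-a-b)\}.
\]
Then $h(s)\in\{1,2,3\}$ and $h(-s)=4-h(s)$. The condition of \cite[Theorem 2.1]{AOT} is
\begin{equation}\label{H}\tag{H}
h(s)=2\quad\text{for all }s\in(\Z/N\Z)^\times .
\end{equation}

\begin{thm}\label{main}
Let $k\ge1$, and let $(a,b,q_1),\dots,(a,b,q_k)$ be admissible triples satisfying \eqref{H}. Let $c\notin\Z_{\le0}$ and $r_1,\dots,r_k$ satisfy
\begin{equation}\label{shifts}
c-a-b\in\Z,\qquad r_j-q_j\in\Z_{>0},\qquad c-a-b+\sum_{j=1}^k(r_j-q_j)>0 .
\end{equation}
Let $\partial$ be any partial derivative of order $m\ge0$ with respect to the $2k+3$ parameters of ${}_{k+2}F_{k+1}$, regarded as independent variables. Then
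\[
B(a,c-a)\cdot\partial\,{}_{k+2}F_{k+1}\left({a,b,q_1,\dots,q_k\atop c,r_1,\dots,r_k};1\right)\in\cP_{k+m}.
\]
Also, $\Phi_k(a,b,q)\in\cP_k$ for every admissible triple $(a,b,q)$ satisfying \eqref{H}.
\end{thm}

In weight two, Lemma \ref{low} turns this into the following statement.

\begin{cor}
If $k+m=2$, the numbers in Theorem \ref{main} are $\Qb$-linear combinations of
\[
1,\quad \log\alpha,\quad \log\alpha\log\beta,\quad \Li_2(\alpha)\qquad(\alpha,\beta\in\Qb^\times).
\]
\end{cor}

This applies to $\Phi_2(a,b,q)$. Differentiating ${}_3F_2$ in its first parameter alone, we see that it also applies to
\[
B(a,b)\sum_{n=1}^\infty\frac{(a)_n(b)_n}{(a+b)_n\,n!\,(n+q)}\left(\frac1a+\frac1{a+1}+\dots+\frac1{a+n-1}\right).
\]
In general, Goncharov's universality conjecture \cite{goncharov} implies that $\cP_n$ is spanned by products of multiple polylogarithms at algebraic points, of total weight at most $n$. For this conjecture over number fields, see the recent preprint \cite{KRS}. Our proofs do not use it.

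For the converse, let $H=(H_B,H_\dR)$ be a cohomology group of a geometric motive over $\Qb$. We view $H_\dR$ inside $H_B\otimes\C$. Let $G\subset\mathrm{GL}(H_B)$ be the Mumford--Tate group of the mixed Hodge structure on $H_B$ \cite{andre}. Our hypothesis is that the following holds for all such $H$.
\begin{itemize}
\item[(P)] Every polynomial relation with algebraic coefficients among the periods $\langle\gamma,\omega\rangle$ of $H$ is also satisfied by the numbers $\langle\gamma,u\omega\rangle$, for all $u\in G(\C)$.
\end{itemize}
Grothendieck's period conjecture \cite[Chapter 13]{HM} implies (P), because the motivic Galois group contains $G$. A period theorem of this shape was announced by OpenAI in December 2026; see the account in \cite[Section 4]{li} and the application in \cite[Section 8]{ising}. We have not checked that work, and so we keep (P) as a hypothesis.

\begin{thm}\label{converse}
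Assume \textup{(P)}. For an admissible triple $(a,b,q)$ and any $k\ge1$, the following are equivalent.
\begin{enumerate}
\item The triple satisfies \eqref{H}.
\item $\Phi_k(a,b,q)\in\cP_k$.
\item $\Phi_k(a,b,q)$ is algebraic over the field generated by $\cP$.
\end{enumerate}
In particular, \textup{(P)} implies \cite[Conjecture 5.2]{AOT}: one has $\Phi_1(a,b,q)\in\Qb+\Qb\log\Qb^\times$ only if \eqref{H} holds.
\end{thm}

\section{Proof of the Formula: Euler Integrals}\label{proof-sect}

\subsection{Mixed Tate motives}
Let $\DM$ be Voevodsky's category of geometric motives over $\Qb$ with rational coefficients \cite{voevodsky}. It contains the Chow motives as a full subcategory. We call an object \emph{Tate} if it lies in the thick subcategory generated by the $\Q(n)$. A bounded complex $Y$ of smooth varieties has a motive $M(Y)\in\DM$. Its realization is the cohomology of $Y$, with the mixed Hodge structure and the de Rham structure over $\Qb$ \cite{huber}. Each cohomology group of a Tate object is the realization of an object of $\MT$, compatibly with the weight filtrations \cite{levine}, \cite[Sections 1--2]{DG}.

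The next lemma is well known. We recall the argument.

\begin{lem}\label{low}
The space $\cP_1$ is spanned by $1$ and the $\log\alpha$. The space $\cP_2$ is spanned by these, the $\log\alpha\log\beta$ and the $\Li_2(\alpha)$. Here $\alpha,\beta\in\Qb^\times$.
\end{lem}

\begin{proof}
We may work over a fixed number field $K$. With the fibre functor $\mathrm{Gr}^W$, mixed Tate motives over $K$ are the representations of $\G_m\ltimes\mathrm{Spec}\,\cA$, for a graded Hopf algebra $\cA=\bigoplus\cA_n$. This functor gives the de Rham realization by extension of scalars, and it is isomorphic over $\Q$ to the Betti realization \cite[Section 2]{DG}. Fix such an isomorphism, inducing the identity on the graded pieces. The comparison isomorphism then becomes the product of the element $2\pi i$ of $\G_m(\C)$ and a complex point $u$ of $\mathrm{Spec}\,\cA$.

Hence the periods of an object with Hodge weights in $[0,2n]$ are $\Qb$-linear combinations of the $(2\pi i)^jf(u)$, with $f\in\cA_l$ and $j+l\le n$. Moreover, $f(u)$ is a period of any framed object representing $f$. It therefore suffices to find generators of $\cA_1$ and $\cA_2$.

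The space $\cA_1=K^\times\otimes\Q$ is spanned by Kummer motives. There is an exact sequence
\[
0\lra K_3(K)\otimes\Q\lra\cA_2/\cA_1^2\lra{\textstyle\bigwedge^2}\cA_1,
\]
in which the dilogarithm motive at $\alpha$ maps to $\pm\alpha\wedge(1-\alpha)$. These elements span $\bigwedge^2\cA_1$, because $K_2(K)$ is torsion. The combinations of dilogarithm motives with image zero span $K_3(K)\otimes\Q$, by the theorems of Bloch, Borel and Suslin (see \cite{suslin}, \cite{dupont}).
\end{proof}

\subsection{Fermat curves}
Fix a common denominator $N$ of the parameters. Let $e\in\Q[\mu_N]$ be the idempotent belonging to the faithful characters, so that $E=e\Q[\mu_N]$ is the $N$th cyclotomic field. For a smooth variety $X$ and a unit $g$ on $X$, let $X_g\to X$ be the $\mu_N$-covering $w^N=g$. Put
\[
M(X,g)=eM(X_g),\qquad H^j(X,g)=eH^j(X_g).
\]
The Betti realization of $H^j(X,g)$ is an $E$-vector space. The de Rham realization is a sum of eigenspaces indexed by $s\in(\Z/N\Z)^\times$, and the $s$th one is computed by the forms $w^s\phi$ with $\phi$ a form on $X$.

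The variety $(X\times X')_{gg'}$ is the quotient of $X_g\times X'_{g'}$ by the antidiagonal $\mu_N$. So $M(X\times X',gg')$ is a direct summand of $M(X,g)\otimes M(X',g')$, and the K\"unneth formula holds for each $s$ separately.

Let $C=\mathbb P^1\setminus\{0,1,\infty\}$.

\begin{lem}\label{fermat}
Let $(a,b,q)$ be admissible, and let $g=\bigl(x^{a-q}(1-x)^by^q(1-y)^{-b}\bigr)^N$ on $C\times C$.
\begin{enumerate}
\item The cohomology of $M(C\times C,g)$ lies in degree $2$. It is pure of weight $2$ and has dimension one over $E$. The $s$th eigenspace has Hodge type $(3-h(s),h(s)-1)$. For any $(a',b',q')\equiv s(a,b,q)\bmod\Z^3$, it is spanned by
\[
\omega(a',b',q')=x^{a'-q'-1}(1-x)^{b'-1}y^{q'-1}(1-y)^{-b'}\,dx\,dy .
\]
\item If \eqref{H} holds, then $M(C\times C,g)$ is Tate.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g_1=x^{N\alpha}(1-x)^{N\beta}$ with $\alpha,\beta,\alpha+\beta\notin\Z$. Every point at infinity of $C_{g_1}$ has a non-trivial stabilizer, so $e$ kills the motive of these points. Hence $M(C,g_1)$ is a summand of the motive of the smooth completion of $C_{g_1}$. The local systems are non-trivial and $C$ has Euler characteristic $-1$. So each eigenspace of the cohomology lies in degree $1$ and has dimension one.

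For $(\alpha',\beta')\equiv s(\alpha,\beta)$, the form $x^{\alpha'-1}(1-x)^{\beta'-1}dx$ spans the $s$th eigenspace, since its Pochhammer period is a non-zero multiple of $B(\alpha',\beta')\ne0$. Put
\[
\Sigma=\{s\alpha\}+\{s\beta\}+\{-s(\alpha+\beta)\}\in\{1,2\}.
\]
If $\Sigma=1$, the form with $\alpha'=\{s\alpha\}$ and $\beta'=\{s\beta\}$ is holomorphic. By complex conjugation, the Hodge type is $(2-\Sigma,\Sigma-1)$ in both cases. Apply this to $(\alpha,\beta)=(a-q,b)$ and to $(q,-b)$. The two values of $\Sigma$ add up to $h(s)+1$, and (1) follows.

(2) By the above, $M=M(C\times C,g)$ is a summand of the Chow motive of a product of two smooth projective curves. Under \eqref{H} its cohomology has type $(1,1)$. Apply Lefschetz's theorem to $M$ and to its dual; the divisor classes can be represented over $\Qb$. We obtain morphisms
\[
\Q(1)[2]^{\oplus r}\lra M\lra\Q(1)[2]^{\oplus r},\qquad r=[E:\Q],
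\]
which are bijective on cohomology. The composite is an invertible rational matrix. Thus $M\cong\Q(1)[2]^{\oplus r}\oplus M'$, where $M'$ has no cohomology. By Kimura \cite{kimura}, a summand of the motive of a product of curves is finite dimensional, and a finite dimensional motive without cohomology is zero. So $M'=0$.
\end{proof}

\subsection{The motive of Euler's integral}\label{euler}
From here to the end of Subsection \ref{logs}, we assume only that the triples $(a,b,q_j)$ are admissible and that \eqref{shifts} holds. Put $d=k+1$ and $\delta=1-t_0\cdots t_k$. Euler's integral is
\begin{equation}\label{J}
\begin{split}
J&=\int_{(0,1)^d}\delta^{-\alpha_{k+1}}\prod_{j=0}^kt_j^{\alpha_j-1}(1-t_j)^{\beta_j-\alpha_j-1}\,dt_j\\
&=\prod_{j=0}^k\Gamma(\beta_j-\alpha_j)\cdot\sum_{n=0}^\infty\frac{(\alpha_{k+1})_n}{n!}\prod_{j=0}^k\frac{\Gamma(\alpha_j+n)}{\Gamma(\beta_j+n)}\\
&=\prod_{j=0}^kB(\alpha_j,\beta_j-\alpha_j)\cdot{}_{k+2}F_{k+1}\left({\alpha_0,\dots,\alpha_{k+1}\atop\beta_0,\dots,\beta_k};1\right).
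\end{split}
\end{equation}
Let $U\subset C^d$ be the open set $\delta\ne0$. Put $v_j=(1-t_j)/\delta$, and write $(f_\l)_{\l\in\Lambda}$ for the $2d+1$ units
\[
t_0,\dots,t_k,\quad v_0,\dots,v_k,\quad\delta .
\]
The integrand of \eqref{J} is
\[
\omega_\bp=\prod_{\l\in\Lambda}f_\l^{p_\l}\cdot\prod_{j=0}^k\frac{dt_j}{t_j(1-t_j)},
\]
where the exponents of $t_j$, $v_j$ and $\delta$ are $\alpha_j$, $\beta_j-\alpha_j$ and $\sum\beta_j-\sum\alpha_j$. We use $\bp=(p_\l)$ as coordinates on the parameter space. By the series in \eqref{J}, the function $J(\bp)$ is holomorphic on the connected domain where the exponent of $\delta$ has positive real part and no $p_\l$ lies in $\Z_{\le0}$.

Let $\bp^0$ be the point given by $\alpha=(a,q_1,\dots,q_k,b)$ and $\beta=(c,r_1,\dots,r_k)$. Let $\Lambda_0\subset\Lambda$ index the $d$ units $v_1,\dots,v_k,\delta$. Then $p^0_\l$ is a positive integer for $\l\in\Lambda_0$, and it is not an integer for $\l\notin\Lambda_0$. Put
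\[
g=\bigl(t_0^a\,v_0^b\,t_1^{q_1}\cdots t_k^{q_k}\bigr)^N .
\]
If $\bp\equiv s\bp^0\bmod\Z^\Lambda$ with $s$ prime to $N$, then $\omega_\bp$ is an algebraic form on $U_g$ in the $s$th eigenspace.

\begin{prop}\label{motive}
\begin{enumerate}
\item The weights of $H^d(U,g)$ belong to $\{2d-2,2d\}$, and the class of $\omega_{\bp^0}$ lies in $W_{2d-2}$.
\item If all the triples $(a,b,q_j)$ satisfy \eqref{H}, then $M(U,g)$ is Tate.
\end{enumerate}
\end{prop}

\begin{proof}
The function $g$ is a unit on
\[
V=\{(t_0,\dots,t_k)\in\G_m^d\mid t_0\ne1,\ \delta\ne0\},
\]
and $U$ is the complement in $V$ of the normal crossing divisor $\bigcup_{j\ge1}\{t_j=1\}$. For $I\subset\{1,\dots,k\}$, let $V_I\subset V$ be defined by $t_j=1$ for all $j\ge1$ outside $I$.

We have $V_\emptyset=C$, with $g=t_0^{Na}$. Its covering is a union of punctured lines. So $M(V_\emptyset,g)$ is Tate, and $H^1(V_\emptyset,g)$ is pure of weight $2$.

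If $I\ne\emptyset$, choose $l\in I$. The coordinates $x=t_0$, $y=t_0\prod_{j\in I}t_j$ and $t_j$ ($j\in I\setminus\{l\}$) identify $V_I$ with $C\times C\times\G_m^{|I|-1}$. In these coordinates,
\[
g^{1/N}=x^{a-q_l}(1-x)^b\,y^{q_l}(1-y)^{-b}\prod_{j\in I\setminus\{l\}}t_j^{q_j-q_l}.
\]
The covering of the last factor is a union of tori. By Lemma \ref{fermat}, $H^{|I|+1}(V_I,g)$ is therefore pure of weight $2|I|$, and $M(V_I,g)$ is Tate under \eqref{H}.

The Gysin triangles express $M(U,g)$ as an iterated cone of shifts and Tate twists of the $M(V_I,g)$. This proves (2). They also show that $H^d(U,g)$ is filtered by subquotients of the groups $H^{|I|+1}(V_I,g)(|I|-k)$. These have weight $2d-2$ if $I\ne\emptyset$, and weight $2d$ if $I=\emptyset$. Finally, $\omega_{\bp^0}$ is regular on $V_g$ because $r_j-q_j\ge1$. So its class comes from $H^d(V,g)$, which has weight $2d-2$.
\end{proof}

\subsection{The Pochhammer cycle}
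Let $\widehat U\to U(\C)$ be the $\Z^\Lambda$-covering on which all the $\log f_\l$ are defined. Let $\tau_\l$ be the deck transformation which adds $2\pi i$ to $\log f_\l$. We lift the cube $(0,1)^d$ to $\widehat U$ by taking real logarithms. The function $w=t_0^av_0^bt_1^{q_1}\cdots t_k^{q_k}$ defines a map $\widehat U\to U_g(\C)$.

\begin{lem}\label{cycle}
For each $n\ge0$ there is a compact $d$-cycle $\gamma$ on $\widehat U$, with rational coefficients, which has the following properties.
\begin{enumerate}
\item Let $\bp\equiv s\bp^0\bmod\Z^\Lambda$ with $s$ prime to $N$, and suppose that $p_\l>0$ for $\l\in\Lambda_0$. Then
\[
\int_\gamma\omega_{\bp+\e}=\prod_{\l\in\Lambda_0}(e^{2\pi i\e_\l}-1)\cdot J(\bp+\e)+O(|\e|^{n+1}).
\]
\item The image of $\gamma$ in $U_g(\C)$ annihilates $W_{2d-2}H^d(U_g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Blow up the point $(1,\dots,1)$ of $\mathbb A^d$, and let $P$ be the closure of the open cube in the blow-up. It is a cube with one corner cut off. The strict transform of $\{\delta=0\}$ does not meet $P$: on the exceptional divisor it is the hyperplane $\sum(1-t_j)=0$, which misses the positive simplex. So, near $P$, the complement of $U$ is a normal crossing divisor. Its components correspond to the $2d+1$ facets of $P$, and their equations are $f_\l=0$.

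We apply the usual regularization of twisted cycles \cite[Section 3.2]{AK}. Shrink $P$ to $\{f_\l\ge r\text{ for all }\l\}$, with $r>0$ small. Let $S\subset\Lambda$ be a set of facets with non-empty intersection, the case $S=\emptyset$ being allowed. Start from the corresponding face of the shrunken polytope, and let each $f_\l$ with $\l\in S$ run once around the circle $|f_\l|=r$, in a compatible system of tubular neighbourhoods. This sweeps out a $d$-chain $\sigma_S$ on $\widehat U$. With suitable orientations,
\[
\gamma'=\sum_S\ \prod_{\l\notin S}(\tau_\l-1)\cdot\sigma_S
\]
is a cycle, and
\[
\int_{\gamma'}\omega_\bp=\prod_{\l\in\Lambda}(e^{2\pi ip_\l}-1)\cdot J(\bp).
\]
For $\mathrm{Re}\,p_\l>0$ this formula follows by letting $r\to0$, and in general it follows by analytic continuation.

Choose $R\in\Q[\tau]$ with $(\tau-1)R(\tau)\equiv1$ modulo $(1+\tau+\dots+\tau^{N-1})^{n+1}$, and put
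\[
\gamma=\prod_{\l\notin\Lambda_0}R(\tau_\l)\cdot\gamma'.
\]
In the situation of (1), $e^{2\pi ip_\l}$ is an $N$th root of unity different from $1$ when $\l\notin\Lambda_0$. This gives (1).

For $\l\in\Lambda_0$, the transformation $\tau_\l$ fixes $w$. Hence the terms of $\gamma'$ with $S\not\supset\Lambda_0$ vanish in $U_g(\C)$. The $d$ facets in $\Lambda_0$ meet in a vertex, at which $g$ is a unit, so the only remaining term is $S=\Lambda_0$. The image of $\gamma$ is thus a combination of small $d$-tori around points where $d$ boundary components cross normally. Integration over such a torus is an iterated residue $H^d(U_g)\to\Q(-d)$. This is a morphism of mixed Hodge structures, which gives (2).
\end{proof}

\subsection{Logarithms in the integrand}\label{logs}
Let $g_1,\dots,g_n$ be chosen among the $f_\l$, repetitions being allowed. Let $K_j$ be the two-term complex of smooth $U$-schemes
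\[
U\sqcup U\lra U\times\G_m,
\]
in homological degrees $1$ and $0$, given by the graphs of $1$ and of $g_j$. Let $Y_n$ be the total complex of $U_g\times_UK_1\times_U\dots\times_UK_n$. Its term in degree $0$ is $U_g\times\G_m^n$, with coordinates $z_1,\dots,z_n$ on the torus. The other terms have smaller dimension. Put
\[
M_n=eM(Y_n)[-n],\qquad \cH_n=eH^{d+n}(Y_n).
\]
Thus $M_0=M(U,g)$ and $\cH_0=H^d(U,g)$.

The subcomplex $[Y_{n-1}\to Y_{n-1}\times\G_m]$ of $Y_n$ defined by the graph of $1$ has motive $M(Y_{n-1})(1)[1]$. The quotient complex is $Y_{n-1}[1]$. So we have a distinguished triangle
\begin{equation}\label{triangle}
M_{n-1}(1)\lra M_n\lra M_{n-1}\overset{+1}\lra,
\end{equation}
and a sequence of mixed Hodge structures which is exact in the middle,
\begin{equation}\label{exact}
\cH_{n-1}\overset{\iota}\lra\cH_n\overset{\rho}\lra\cH_{n-1}(-1).
\end{equation}

Let $\omega$ be an algebraic $d$-form on $U_g$ in one of our eigenspaces. The form $\omega\wedge dz_1/z_1\wedge\dots\wedge dz_n/z_n$ has top degree, so it defines a de Rham class $\omega_n$ of $\cH_n$. Let $\gamma$ be a $d$-cycle on $\widehat U$. Map $\gamma\times[0,1]^n$ to $U_g\times\G_m^n$ by $z_j=\exp(\theta_j\log g_j)$, $0\le\theta_j\le1$. Together with the faces of the cube, this is a cycle of $Y_n$, and so it defines a linear form $\gamma_n$ on $\cH_{n,B}$. By construction,
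\begin{equation}\label{pairing}
\begin{gathered}
\langle\gamma_n,\omega_n\rangle=\pm\int_\gamma\log g_1\cdots\log g_n\cdot\omega,\\
\gamma_n\circ\iota=\pm\gamma_{n-1},\qquad \rho(\omega_n)=\pm\omega_{n-1}.
\end{gathered}
\end{equation}

\begin{prop}\label{weights}
Suppose that all the triples $(a,b,q_j)$ satisfy \eqref{H}, and let $\gamma$ be as in Lemma \ref{cycle}. Then
\[
\int_\gamma\log g_1\cdots\log g_n\cdot\omega_{\bp^0}\in(2\pi i)^d\,\cP_{n-1}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{motive} (2) and \eqref{triangle}, $M_n$ is Tate. Hence $\cH_n$ is the realization of an object of $\MT$. Put $\omega=\omega_{\bp^0}$. We prove the following by induction on $n$.
\begin{enumerate}
\item[(a)] The weights of $\cH_n$ lie in $[2d-2,\,2d+2n]$.
\item[(b)] $\gamma_n$ annihilates $W_{2d-2}\cH_n$.
\item[(c)] $\omega_n\in W_{2d+2n-2}\cH_n$.
\end{enumerate}
For $n=0$, these are Proposition \ref{motive} (1) and Lemma \ref{cycle} (2). Let $n\ge1$. Then (a) follows from \eqref{exact}.

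The weights of $\cH_{n-1}(-1)$ are at least $2d$. By strictness, $W_{2d-2}\cH_n=\iota(W_{2d-2}\cH_{n-1})$, and so (b) follows from \eqref{pairing}.

By induction, $\rho(\omega_n)$ lies in $W_{2d+2n-2}$ of $\cH_{n-1}(-1)$. By strictness, $\omega_n\in W_{2d+2n-2}\cH_n+\iota(\cH_{n-1})$. The weights of $\cH_{n-1}$ are at most $2d+2n-2$, and (c) follows.

By (b) and (c), $\langle\gamma_n,\omega_n\rangle$ is a period of $W_{2d+2n-2}\cH_n/W_{2d-2}\cH_n$. This is an iterated extension of $\Q(-d),\dots,\Q(-d-n+1)$, and it is zero if $n=0$.
\end{proof}

\subsection{End of the proof}
For $l\ge-1$, let $\cR_l$ be the space of power series in $\e=(\e_\l)$ whose coefficients of order $n$ lie in $\cP_{n+l}$ for all $n$. It is stable under rational linear changes of variables. The space $\cR_0$ is a ring, each $\cR_l$ is an $\cR_0$-module, and an element of $\cR_0$ with non-zero constant term is a unit.

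The derivatives of $\int_\gamma\omega_{\bp^0+\e}$ at $\e=0$ are the integrals of Proposition \ref{weights}. By Lemma \ref{cycle} (1), applied for every $n$, we get
\[
\prod_{\l\in\Lambda_0}\frac{e^{2\pi i\e_\l}-1}{2\pi i}\cdot J(\bp^0+\e)\in\cR_{-1}.
\]
Each $(e^{2\pi i\e_\l}-1)/(2\pi i\e_\l)$ is a unit of $\cR_0$. Hence $\prod_{\l\in\Lambda_0}\e_\l\cdot J(\bp^0+\e)\in\cR_{-1}$. Since $|\Lambda_0|=k+1$, this means that
\begin{equation}\label{Jresult}
J(\bp^0+\e)\in\cR_k .
\end{equation}
If $c=a+b$, $q_j=q$ and $r_j=q+1$, then $J(\bp^0)=\Phi_k(a,b,q)$ by \eqref{J}. This proves the last assertion of Theorem \ref{main}.

It remains to remove the beta factors. Let $x,y\in\Q$ with $x,y,x+y\notin\Z_{\le0}$. Then
\[
\log\frac{B(x+\e,y+\e')}{B(x,y)}
=\sum_{n\ge1}\frac{\psi^{(n-1)}(x)\e^n+\psi^{(n-1)}(y)\e'^n-\psi^{(n-1)}(x+y)(\e+\e')^n}{n!}.
\]
The coefficients of order $1$ are differences of values of $\psi$, and they lie in $\cP_1$ by Gauss' theorem. Those of order $n\ge2$ lie in $\cP_n$ by \eqref{hurwitz}. So $B(x+\e,y+\e')/B(x,y)$ is a unit of $\cR_0$. We also have $B(q_j,r_j-q_j)\in\Q^\times$. By \eqref{J} and \eqref{Jresult}, the Taylor series of $B(a,c-a)\cdot{}_{k+2}F_{k+1}$ at $\bp^0$ lies in $\cR_k$. This completes the proof of Theorem \ref{main}. \qed

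\begin{rem}
One may also allow some of the $q_j$ to satisfy $q_j\equiv a\equiv b\not\equiv0\bmod\Z$, if $\cP_{k+m}$ is replaced by $\cP_{k+m+1}$. Indeed, the two curves in Lemma \ref{fermat} are then unions of punctured lines, and $H^2(C\times C,g)$ is Tate of weight $4$. The proof is unchanged, except that (c) becomes $\omega_n\in W_{2d+2n}\cH_n$. An example is the classical formula $\pi\cdot{}_3F_2(\frac12,\frac12,\frac12;1,\frac32;1)=4\,\mathrm{Im}\,\Li_2(i)$.
\end{rem}

\section{Proof of the Converse: Mumford--Tate Groups}\label{converse-sect}

In Theorem \ref{converse}, the implication (1) $\Rightarrow$ (2) is part of Theorem \ref{main}, and (2) $\Rightarrow$ (3) is trivial. Let $(a,b,q)$ be an admissible triple which does not satisfy \eqref{H}, and let $l\ge1$. We have to show that, under (P), the number $\Phi_l(a,b,q)$ is transcendental over the field generated by $\cP$.

\subsection{Two periods}
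We use the constructions of Section \ref{proof-sect} with $k=1$, $d=2$, $q_1=q$, $c=a+b$ and $r_1=q+1$. In the coordinates $x=t_0$ and $y=t_0t_1$, we have $V=C\times C$, and $U$ is the complement of the diagonal $V_\emptyset$. The form $\omega=\omega_{\bp^0}$ is the form $\omega(a,b,q)$ of Lemma \ref{fermat}.

Since $a\notin\Z$, we have $H^0(V_\emptyset,g)=0$. By the Gysin sequence, $H^2(V,g)$ injects into $\cH_0=H^2(U,g)$. Call its image $L$. By Lemma \ref{fermat}, $L$ is a pure Hodge structure of dimension one over $E$, and the class of $\omega$ is a non-zero element of $L\otimes\C$.

As \eqref{H} fails and $h(-s)=4-h(s)$, there is an $s$ with $h(s)=1$. Put
\[
a'=\{s(a-q)\}+\{sq\},\quad b'=\{sb\},\quad q'=\{sq\},\qquad \eta=\omega(a',b',q').
\]
By the proof of Lemma \ref{fermat}, $\eta$ is a product of two holomorphic $1$-forms. So it extends holomorphically to any smooth completion of $U_g$, and its class has type $(2,0)$ in $L\otimes\C$.

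Take $n=l+1$ and $(g_1,\dots,g_n)=(v_1,\delta,t_1,\dots,t_1)$, and let $\gamma$ be as in Lemma \ref{cycle}. By \eqref{J}, we have $J(\bp^0)=\Phi_1(a,b,q)$, and changing only the exponent of $t_1$ changes only $q$. The same holds at $(a',b',q')$. So Lemma \ref{cycle} (1) and \eqref{pairing} give
\begin{equation}\label{two}
\begin{split}
\langle\gamma_n,\omega_n\rangle&=\pm(2\pi i)^2(l-1)!\cdot\Phi_l(a,b,q),\\
\langle\gamma_n,\eta_n\rangle&=\pm(2\pi i)^2(l-1)!\cdot\Phi_l(a',b',q')\ne0 .
\end{split}
\end{equation}
The second number is non-zero because $a',b',q'>0$, so that all the terms of the series \eqref{phi} are positive.

\subsection{The Hodge-theoretic obstruction}
Let $T$ be any object of $\MT$. Let $G$ be the Mumford--Tate group of $\cH_n\oplus T$. It is a connected group over $\Q$, and it commutes with the action of $\mu_N$ on $\cH_n$. Let $G'$ be the neutral component of the kernel of the action of $G$ on $T$. The following proposition does not use (P).

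\begin{prop}\label{noninv}
The function $\phi(u)=\langle\gamma_n,u\omega_n\rangle$ on $G(\C)$ is not invariant under left translation by $G'(\C)$.
\end{prop}

\begin{proof}
Suppose that it is invariant. Let $\cN\subset\cH_{n,B}$ be the space of all $v$ such that
\[
\langle\gamma_n,\zeta\xi uv\rangle=0\qquad\text{for all }\zeta\in\mu_N,\ \xi\in\mathrm{Lie}\,G',\ u\in G(\Q).
\]
It is stable under $\mu_N$, and under $G$ because $G(\Q)$ is Zariski dense. So it is a mixed Hodge substructure and an $E$-subspace. The class $\omega_n$ is an eigenvector of $\mu_N$, so the invariance of $\phi$ gives $\omega_n\in\cN\otimes\C$.

Let $\rho^n\colon\cH_n\to\cH_0(-n)$ be the composite of the maps $\rho$ of \eqref{exact}. Then $\rho^n(\cN)\otimes\C$ contains the class of $\omega$. Hence $\rho^n(\cN)\cap L(-n)$ is a non-zero $E$-subspace of $L(-n)$, and therefore $\rho^n(\cN)\supset L(-n)$. Morphisms of mixed Hodge structures respect Deligne's bigrading $I^{\bullet,\bullet}$. So there is an element
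\[
v\in I^{n+2,n}(\cN)\qquad\text{with}\qquad\rho^n(v)=\rho^n(\eta_n).
\]

We claim that $v=\eta_n$. The class $\eta_n$ is represented by a form of top degree $n+2$ with logarithmic poles, so $\eta_n\in F^{n+2}\cH_n$. It is thus enough to show that $\rho^n$ is injective on $F^{n+2}\cH_n$. By \eqref{exact} and induction, $F^{j+3}\cH_j=0$ for all $j$. The kernel of $\rho\colon\cH_j\to\cH_{j-1}(-1)$ is a quotient of $\cH_{j-1}$, so it meets $F^{j+2}\cH_j$ trivially. Applying this for $j=n,\dots,1$ proves the claim.

Let $\xi_0$ be the endomorphism of $(\cH_n\oplus T)\otimes\C$ which acts on $I^{j,j'}$ as multiplication by $j-j'$. It lies in $\mathrm{Lie}\,G\otimes\C$, by the definition of the Mumford--Tate group. It kills $T$, all of whose Hodge types are of the form $(j,j)$. Hence $\xi_0\in\mathrm{Lie}\,G'\otimes\C$. Since $\eta_n\in I^{n+2,n}(\cN)$, we obtain
\[
0=\langle\gamma_n,\xi_0\eta_n\rangle=2\langle\gamma_n,\eta_n\rangle .
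\]
This contradicts \eqref{two}.
\end{proof}

\subsection{End of the proof}
Suppose that $\Phi_l(a,b,q)$ is algebraic over the field generated by $\cP$. By \eqref{two}, there are an object $T$ of $\MT$ and a relation
\[
\sum_{j=0}^rc_j\langle\gamma_n,\omega_n\rangle^j=0,\qquad c_r\ne0,
\]
where the $c_j$ are polynomials with algebraic coefficients in the periods of $T$. Replacing each period of $T$ by its translate under $u\in G(\C)$, we obtain regular functions $c_j(u)$, which are invariant under $G'$. By (P) for $\cH_n\oplus T$,
\[
\sum_{j=0}^rc_j(u)\phi(u)^j=0\qquad\text{for all }u\in G(\C).
\]
If $c_r(u)\ne0$, then $\phi$ takes only finitely many values on the connected set $G'(\C)u$, so it is constant there. Such $u$ are dense in $G(\C)$. Hence $\phi$ is invariant under $G'(\C)$, contrary to Proposition \ref{noninv}. This proves Theorem \ref{converse}. \qed

\section{Open Problems}\label{problem-sect}

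Theorem \ref{main} asserts the existence of a formula, but it does not name the algebraic numbers which occur in it. The first new case is the following.

\begin{prob}
Determine the arguments of the dilogarithms in $\Phi_2(a,b,q)$, for the triples satisfying \eqref{H}.
\end{prob}

The construction of Subsection \ref{logs} works at any rational point of the parameter space. It shows that the Taylor coefficients of $\prod_\l(e^{2\pi ip_\l}-1)\cdot J(\bp)$ lie in $\cP[1/\pi]$ whenever the corresponding motive $M(U,g)$ is Tate. We verified this property by reducing to Fermat curves, and no such reduction is available for general parameters.

\begin{prob}
Determine all the rational parameters of ${}_{k+2}F_{k+1}(1)$ for which $M(U,g)$ is Tate.
\end{prob}

Finally, the proof of Theorem \ref{converse} needs (P) only for the objects $\cH_n\oplus T$. For the conjecture of \cite{AOT}, it is enough to take $n=2$ and a sum of Kummer motives for $T$. We do not know a proof of this case which is independent of the general period conjecture.

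\end{document}
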